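\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{DefB}{Banach function space}
\newtheorem*{DefH}{Hardy-Littlewood property}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CR}{\mathcal{R}}

\title[The Hardy-Littlewood property and dimension-free estimates]
{The Hardy-Littlewood property and dimension-free estimates for
vector-valued maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy-Littlewood property, dimension-free estimates,
Fefferman-Stein inequality, convex bodies}
\subjclass[2020]{42B25, 46B42, 60G46}

\begin{document}

\begin{abstract}
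We prove that the lattice maximal operators over Euclidean balls are bounded
uniformly in the dimension on every Banach function space with the Fatou and
Hardy-Littlewood properties. For UMD spaces the same holds for all
unconditional convex bodies. In particular, the Fefferman-Stein inequality
for cubes is dimension-free in the whole range $1<p,q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\Rn$ be a convex body, symmetric about the origin. The
\textit{centered maximal operator} associated with $K$ is
$$
M_Kf(x):=\sup_{r>0}\frac1{|rK|}\int_{rK}|f(x+z)|\,dz,\quad x\in\Rn .
$$
We write $M_K^{lac}$ when the supremum is restricted to $r=2^k$, $k\in\Z$,
and $B^n$ for the Euclidean unit ball. The body $K$ is called
\textit{unconditional} if it is invariant under all changes of sign of the
coordinates. The cube and the other $\ell^s$-balls are examples.

E. Stein (\cite{St}, \cite{SS}) discovered that the norm of $M_{B^n}$ on
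$L^p(\Rn)$, $p>1$, is bounded independently of $n$. For general $K$,
J. Bourgain (\cite{Bo2}, \cite{Bo3}) and A. Carbery (\cite{Ca}) obtained
such bounds for $M_K$ when $p>3/2$, and for $M_K^{lac}$ when $p>1$. The full
range $p>1$ was reached by D. M\"uller (\cite{Mu}) for the $\ell^s$-balls,
$s<\infty$, and by Bourgain (\cite{Bo4}) for the cube. Unconditional bodies
are the subject of the recent preprint \cite{Un}.

Less is known for vector-valued functions. L. Deleaval and C. Kriegler
(\cite{DK}) showed that, for Euclidean balls, the Fefferman-Stein inequality
(\cite{FS}) and its extension to UMD lattices are dimension-free. See
\cite{HHL} for variation operators and \cite{GG} for the Heisenberg group.
This leaves two problems: to find all the lattices for which the Euclidean
bound is dimension-free, and to obtain vector-valued versions of the theorems
of M\"uller and Bourgain. We solve the first one for function spaces with the
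Fatou property (Theorem \ref{Th1}) and the second one for UMD function spaces
(Theorem \ref{Th2}). The statements require some definitions.

\begin{DefB}
Let $\Omega$ be a $\sigma$-finite measure space. A Banach space $X$ of
measurable functions on $\Omega$ is a Banach function space if it contains an
a.e.\ positive function, and if $|u|\le|v|$ with $v\in X$ implies $u\in X$
and $\|u\|_X\le\|v\|_X$. It has the Fatou property if $0\le u_j\uparrow u$
and $\sup_j\|u_j\|_X<\infty$ imply $u\in X$ and $\|u\|_X=\sup_j\|u_j\|_X$.
\end{DefB}

All our spaces have the Fatou property. By $L^p(S,X)$ we mean the space of
jointly measurable $f$ on $S\times\Omega$ for which
$s\mapsto\|f(s,\cdot)\|_X$ is in $L^p(S)$. Monotone convergence, Fatou's
lemma and Minkowski's integral inequality hold for this norm. If $X$ is
reflexive, $L^p(S,X)$ is the Bochner space. Operators act on $f(\cdot,w)$ for
each fixed $w\in\Omega$, and the variable $w$ is omitted.

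\begin{DefH}
$X$ has the Hardy-Littlewood property if there are $1<p<\infty$ and $C>0$
such that $\|M_{[-1,1]}f\|_{L^p(\R,X)}\le C\|f\|_{L^p(\R,X)}$ for all simple
functions $f:\R\to X$.
\end{DefH}

This notion is due to J. Garc\'ia-Cuerva, R. Mac\'ias and J. L. Torrea, who
proved that it does not depend on $p$ (\cite[Theorem 1.7]{GMT}). Denote by
$D_p(X)$ the best constant in the $L^p([0,1),X)$ inequality for the dyadic
maximal operator acting on dyadic step functions. That operator is dominated
by $2M_{[-1,1]}$, so the Hardy-Littlewood property gives $D_p(X)<\infty$ for
all $1<p<\infty$. The space $X$ is \textit{UMD} if the Hilbert transform is
bounded on $L^2(\R,X)$. UMD Banach function spaces are reflexive and have the
Hardy-Littlewood property (\cite{Bo1}, \cite[Theorem 3]{RdF}).

Our results are the following.

\begin{Th}\label{Th1}
Let $X$ be a Banach function space with the Fatou property and let
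$1<p<\infty$. Then $(a)$ and $(b)$ are equivalent.
\begin{itemize}
\item[$(a)$] $X$ has the Hardy-Littlewood property.
\item[$(b)$] $M_{B^n}$ is bounded on $L^p(\Rn,X)$, uniformly in $n\ge1$.
\end{itemize}
More precisely, there is an absolute constant $C$ such that, for every $n$,
$$
\|M_{B^n}f\|_{L^p(\Rn,X)}\le C\,D_p(X)^2\,\|f\|_{L^p(\Rn,X)} .
$$
\end{Th}

\begin{Th}\label{Th2}
Let $X$ be a UMD Banach function space and let $1<p<\infty$. There is a
constant $C=C(p,X)$ such that, for every $n\ge1$ and $f\in L^p(\Rn,X)$,
\begin{itemize}
\item[$(a)$] $\|M_Kf\|_{L^p(\Rn,X)}\le C\|f\|_{L^p(\Rn,X)}$ for every
unconditional convex body $K\subset\Rn$;
\item[$(b)$] $\|M^{lac}_Kf\|_{L^p(\Rn,X)}\le C\|f\|_{L^p(\Rn,X)}$ for every
symmetric convex body $K\subset\Rn$.
\end{itemize}
\end{Th}

The case $X=\ell^q$ of $(a)$ reads as follows.

\begin{Cor}
Let $1<p,q<\infty$. For every $n$ and every unconditional convex body
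$K\subset\Rn$,
$$
\Big\|\Big(\sum_j(M_Kf_j)^q\Big)^{1/q}\Big\|_{L^p(\Rn)}
\le C_{p,q}\Big\|\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\|_{L^p(\Rn)} .
$$
\end{Cor}

We add some comments on these statements. The dimension-free Euclidean bound
has been quoted for all spaces with the Hardy-Littlewood property, with a
reference to \cite{DK} (see \cite[Section 3]{LN}). The theorem in \cite{DK},
however, assumes UMD. Its proof estimates the spherical maximal operator by
writing $X$ as an interpolation space with a Hilbert endpoint, and this forces
$X$ to be reflexive. In Theorem \ref{Th2} we claim nothing new when $X=\R$.
We do not know whether the Hardy-Littlewood property suffices in that
theorem, and our proof of $(a)$ does not extend to arbitrary convex bodies.

To prove Theorem \ref{Th1} we dominate $M_{B^n}f$ pointwise by the
expectation of two iterated martingale maximal functions. Writing heat
averages as expectations of martingales goes back to G.-C. Rota (\cite{Ro}),
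but a direct comparison of balls with Gaussians loses a factor $\sqrt n$. We
avoid this loss by driving the second martingale with a rescaled copy of the
Brownian path that drives the first. In particular, we get a proof of Stein's
theorem that uses neither the Fourier transform nor the spherical maximal
theorem.

For Theorem \ref{Th2} we approximate the radial derivative of the multiplier,
to arbitrarily high order, by finite differences of probability measures.
Differentiating a family of products in this way is in the spirit of
G. Pisier's work on $K$-convexity (\cite{Pi}), on which \cite{Bo4} also
relies. As in \cite{DK}, we then apply an interpolation theorem of
J. L. Rubio de Francia.

Below, $C$ and $c$ are positive constants whose values may vary. They never
depend on $n$ or $K$.

\section{Proof of Theorem \ref{Th1}}

In this section $X$ has the Hardy-Littlewood property, $1<p<\infty$ and
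$D:=D_p(X)$. Let $T=T_1\times\dots\times T_m$ be a product of standard Borel
probability spaces, and let $E_k$ denote integration in the first $k$
variables. The first lemma is well known (compare \cite[Lemma 3.4]{DKK}).

\begin{Lem}\label{Lem:Doob}
For $0\le F\in L^p(T,X)$ we have
$\|\max_kE_kF\|_{L^p(T,X)}\le D\|F\|_{L^p(T,X)}$.
\end{Lem}

\begin{proof}
Each $T_j$ is a measurable image of $[0,1)$ with Lebesgue measure, so we may
take $T=[0,1)^m$. By the Fatou property we may assume that $F$ is bounded.
Let $F_N$ be obtained by averaging $F$ over the dyadic cubes of side
$2^{-N}$. It is an $X$-valued function of $mN$ independent binary digits.
Order these digits starting with those of the last variable. Then $E_kF_N$ is
the conditional expectation with respect to the first $(m-k)N$ digits. Hence
$\|\max_kE_kF_N\|\le D\|F_N\|\le D\|F\|$. Since $F_N\to F$ a.e.\ and
boundedly, $E_kF_N\to E_kF$ a.e., and Fatou's lemma finishes the proof.
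\end{proof}

Let $h_j:T_j\to\Rn$, $1\le j\le m$, be measurable. For $g\ge0$ on
$\Rn\times T$ put
$$
R_kg(x,\tau):=\int_T g\Big(x+\sum_{j\le k}\big(h_j(\tau_j)-h_j(\tau'_j)\big),
\tau_1',\dots,\tau_k',\tau_{k+1},\dots,\tau_m\Big)\,d\tau' .
$$

\begin{Lem}\label{Lem:res}
$\|\max_kR_kg\|_{L^p(\Rn\times T,X)}\le D\|g\|_{L^p(\Rn\times T,X)}$.
\end{Lem}

\begin{proof}
Let $h(\tau):=\sum_jh_j(\tau_j)$ and $F_y(\tau):=g(y-h(\tau),\tau)$. Then
$E_kF_y(\tau)=R_kg(y-h(\tau),\tau)$. Apply Lemma \ref{Lem:Doob} to $F_y$,
integrate the $p$-th powers in $y$, and substitute $x=y-h(\tau)$.
\end{proof}

Now let $b$ and $b'$ be independent standard Brownian motions in $\Rn$
starting at $0$, and let $\mathcal W$ be the path space with Wiener measure.
We write $\E'$ for the expectation in $b'$ and $\E$ for the full expectation.
For $t>0$ define the path
$$
b^{[t]}_u:=b'_u\quad(u\le t),\qquad b^{[t]}_u:=b'_t+b_u-b_t\quad(u>t),
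$$
and, for $g\ge0$ on $\Rn\times\mathcal W$,
$$
\CR g(x,b):=\sup_{t\in\mathbb Q,\ t>0}\E'\,g\big(x+b_t-b'_t,b^{[t]}\big).
$$
Finitely many times cut a Brownian path into independent pieces. So Lemma
\ref{Lem:res} and monotone convergence give
\begin{equation}\label{eq:R}
\|\CR g\|_{L^p(\Rn\times\mathcal W,X)}
\le D\|g\|_{L^p(\Rn\times\mathcal W,X)} .
\end{equation}

For $f\ge0$ on $\Rn$ let $W_tf(x):=\E f(x+b_t)$ be the heat semigroup. By
Fatou's lemma, $W_tf(x)$ is lower semicontinuous in
$(t,x)\in(0,\infty)\times\Rn$. Regarding $f$ as a function that does not
depend on $b$, we therefore have $\CR f(x,b)=\sup_{t>0}W_tf(x+b_t)$. Since
$W_{2t}f(x)=\E W_tf(x+b_t)$, the operator $W_*f:=\sup_{t>0}W_tf$ satisfies
\begin{equation}\label{eq:heat}
\|W_*f\|_{L^p(\Rn,X)}\le D\|f\|_{L^p(\Rn,X)} .
\end{equation}

The next pointwise estimate is the main step.

\begin{Prop}\label{Prop:dom}
Let $n\ge2$, $\eta:=n^{-1/2}$, and let $f\ge0$ be a Borel function on $\Rn$.
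Define
$$
g(x,b):=\sup_{u>0}W_{\eta^2u}f(x+\eta b_u).
$$
Then $M_{B^n}f(x)\le C\,\E\,\CR g(x,b)$ for all $x\in\Rn$, with $C$ absolute.
\end{Prop}

\begin{proof}
Fix $x$ and write $\Lambda:=\E\,\CR g(x,b)$. Since $b^{[t]}=b'$ on $[0,t]$,
for every rational $t>0$ we have
\begin{equation}\label{eq:Lambda}
\Lambda\ge\E\sup_{0<u\le t}W_{\eta^2u}f(x+b_t-b'_t+\eta b'_u).
\end{equation}
We first take $t=1$ and put $Y_u:=b_1-b_1'+\eta b'_u$, $0\le u\le1$.

\medskip
\textbf{Step 1: $Y$ crosses a fixed sphere with probability at least $c$.}
The vector $Y_u$ is a centered Gaussian with covariance $v_uI$, where
$$
v_u=1+(1-\eta)^2u+(1-u)=2-(2\eta-\eta^2)u .
$$
Let $A:=\{|Y_{1/2}|^2>2n>|Y_1|^2\}$. If $\chi_n^2$ is a chi-square variable
with $n$ degrees of freedom, then
$$
\PP(A)\ge\PP(|Y_{1/2}|^2>2n)-\PP(|Y_1|^2\ge2n)
=\PP\Big(\frac{2n}{v_{1/2}}<\chi_n^2<\frac{2n}{v_1}\Big).
$$
The last probability is positive for every $n$. Moreover
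$2n/v_u=n+u\sqrt n+O(1)$, and $(\chi^2_n-n)/\sqrt n$ converges in law to a
nondegenerate Gaussian, so it has a positive limit as $n\to\infty$. Thus
$\PP(A)\ge c$.

\medskip
\textbf{Step 2: averages over a thin shell.}
On $A$ let $\tau$ be the first $u\in[1/2,1]$ with $|Y_u|^2=2n$. Let $G$ be a
standard Gaussian vector in $\Rn$, independent of $(b,b')$, and put
$\sigma:=\eta\sqrt\tau$ and $Z:=Y_\tau+\sigma G$. Choosing $u=\tau$ in
\eqref{eq:Lambda} we get
\begin{equation}\label{eq:Z}
\Lambda\ge\E\big[\mathbf 1_Af(x+Z)\big].
\end{equation}
Conditionally on $(b,b')\in A$, the variable $|Z|^2$ has the law of
$$
(\sqrt{2n}+\sigma G_1)^2+\sigma^2(G_2^2+\dots+G_n^2),
\qquad \frac1{2n}\le\sigma^2\le\frac1n .
$$
The two summands are independent. The second one has mean at most $1$, so it
lies in $[0,2]$ with probability at least $1/2$. At a point $v\in[2n-3,2n]$
the first one has density at least
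$$
\frac1{2\sigma\sqrt{2\pi v}}
\exp\Big(-\frac{(\sqrt{2n}-\sqrt v)^2}{2\sigma^2}\Big)
\ge\frac{e^{-9/2}}{4\sqrt\pi},
$$
because $\sigma\sqrt v\le\sqrt2$ and $0\le\sqrt{2n}-\sqrt v\le3/\sqrt{2n}$.
By Step 1, the measure $\PP(A,\,|Z|^2\in dv)$ therefore has density at least
$c$ on $[2n-1,2n]$.

The event $A$ and the time $\tau$ are unchanged when the same orthogonal map
is applied to $b$, $b'$ and $G$. Hence the measure $\PP(A,\,Z\in dz)$ is
rotation invariant. On the other hand, if $z$ is uniformly distributed in
$\sqrt{2n}\,B^n$, then $|z|^2$ has density
$\frac n2v^{n/2-1}(2n)^{-n/2}\le\frac14$ on $[0,2n]$. Comparing the two radial
measures and using \eqref{eq:Z}, we obtain
\begin{equation}\label{eq:shell}
\frac1{|rB^n|}\int_{\kappa r\le|z|\le r}f(x+z)\,dz\le C\Lambda,
\qquad \kappa:=\Big(1-\frac1{2n}\Big)^{1/2},
\end{equation}
for $r=\sqrt{2n}$.

\medskip
\textbf{Step 3: averages over balls.}
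By Brownian scaling, the same argument applied to \eqref{eq:Lambda} with a
general $t$ proves \eqref{eq:shell} for $r=\sqrt{2nt}$, that is, whenever
$r^2$ is rational. For such $r$, apply \eqref{eq:shell} to the radii
$\kappa^jr$, $j\ge0$. As $\kappa^n\le e^{-1/4}$,
$$
\frac1{|rB^n|}\int_{rB^n}f(x+z)\,dz
\le C\Lambda\sum_{j\ge0}\kappa^{jn}\le C\Lambda .
$$
The remaining radii follow by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
$(a)\Rightarrow(b)$. Let $f\ge0$ and $n\ge2$. The path
$\tilde b_t:=\eta b_{t/\eta^2}$ is again a standard Brownian motion, and the
function in Proposition \ref{Prop:dom} is $g(x,b)=\CR f(x,\tilde b)$. We apply
that proposition for each $w\in\Omega$, then the inequalities of Minkowski and
H\"older, and finally \eqref{eq:R} twice:
$$
\|M_{B^n}f\|_{L^p(\Rn,X)}\le C\|\CR g\|_{L^p(\Rn\times\mathcal W,X)}
\le CD\|\CR f\|_{L^p(\Rn\times\mathcal W,X)}\le CD^2\|f\|_{L^p(\Rn,X)}.
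$$
For $n=1$ use $M_{B^1}f\le CW_*f$, \eqref{eq:heat} and $D\ge1$.

$(b)\Rightarrow(a)$. Take $n=1$.
\end{proof}

\section{Proof of Theorem \ref{Th2}}

The theorem is proved in Section \ref{Sec:end}. Before that we approximate
the dilates of an unconditional body (Section \ref{Sec:approx}) and give two
estimates that handle all dyadic scales at once (Section \ref{Sec:scales}).

For a finite measure $\nu$ on $\Rn$ we write
$\widehat\nu(\xi):=\int e^{-i\langle z,\xi\rangle}d\nu(z)$, and $\nu_r$ is
the image of $\nu$ under $z\mapsto rz$. We call a probability measure $\nu$
\textit{admissible} if
$$
\int\langle z,\xi\rangle^2\,d\nu(z)\le12|\xi|^2,\quad\xi\in\Rn .
$$
Let $\mu$ be the uniform probability on $K$ and $m:=\widehat\mu$. The norms
of $M_K$ and $M_K^{lac}$ do not change when an invertible linear map is
applied to $K$. So we assume that $\mu$ is \textit{isotropic}, meaning that
its covariance matrix is the identity. If $K$ is unconditional, a diagonal
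map achieves this and preserves unconditionality. For every isotropic
symmetric convex body, Bourgain (\cite{Bo2}) proved that
\begin{equation}\label{eq:Bou}
|m(\xi)|\le\frac C{|\xi|},\qquad|\langle\xi,\nabla m(\xi)\rangle|\le C,
\end{equation}
with $C$ absolute.

\subsection{Approximation of the dilates of $\mu$}\label{Sec:approx}

Here $K$ is unconditional and isotropic. Our aim is the following.

\begin{Prop}\label{Prop:approx}
Let $N\ge1$ be an integer and $0<h\le1/(2N)$. There are signed measures
$\omega^r$, $1\le r\le2$, and an admissible $\nu$ such that, for all
$r\in[1,2]$ and $\xi\in\Rn$,
\begin{itemize}
\item[$(i)$] $|\omega^r|\le C_Nh^{-1}\nu$;
\item[$(ii)$] $\widehat{\omega^r}(\xi)-m(r\xi)$ and its derivative in $r$ are
bounded in modulus by $C_Nh^N\min\{1,|\xi|^2\}$.
\end{itemize}
\end{Prop}

The proof rests on Lemmas \ref{Lem:small} and \ref{Lem:Phi}. Let $Z$ be a
random vector with law $\mu$. For $\xi\in\Rn$ put
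$$
w_i:=\min\{1,\xi_i^2\},\qquad\Delta:=\sum_{i=1}^nw_i,\qquad
S:=\sum_{i=1}^n\sin^2(\xi_iZ_i).
$$
The joint density $\phi$ of any $d$ distinct coordinates of $Z$ is even,
isotropic and, by the Brunn-Minkowski inequality, log-concave. We use the
standard consequence
\begin{equation}\label{eq:lc}
\phi(z)\le C_d\,e^{-c_d(|z_1|+\dots+|z_d|)},\quad z\in\R^d .
\end{equation}
To recall why it holds, let $L:=\{\phi\ge\phi(0)/e\}$. Log-concavity gives
$e^{-1}\phi(0)\mathbf 1_L\le\phi\le\phi(0)e^{1-\|\cdot\|_L}$. Hence, up to
factors depending on $d$, $\phi(0)|L|$ equals $1$ and
$\int\langle z,u\rangle^2\phi(z)dz$ equals $\sup_{z\in L}\langle z,u\rangle^2$.
By isotropy $c_dB^d\subset L\subset C_dB^d$, and \eqref{eq:lc} follows.

\begin{Lem}\label{Lem:small}
If $d\ge1$ is an integer and $\Delta\ge4d$, then
$\E e^{-S/2}\le C_d\Delta^{-d/2}$.
\end{Lem}

\begin{proof}
We discard the indices with $\xi_i=0$. For $\varepsilon>0$ let
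$A_i:=\{z\in\R:\sin^2(\xi_iz)\le2\varepsilon w_i\}$. This set lies within
distance $C\sqrt\varepsilon\min\{1,|\xi_i|^{-1}\}$ of $(\pi/\xi_i)\Z$, so it
meets each unit interval in a set of measure at most $C\sqrt\varepsilon$. Let
$I:=\{i:Z_i\in A_i\}$. By \eqref{eq:lc}, for distinct $i_1,\dots,i_d$,
$$
\PP(i_1,\dots,i_d\in I)\le C_d\,\varepsilon^{d/2}.
$$
If $S\le\varepsilon\Delta$, then $\sum_{i\in I}w_i\ge\Delta/2$. Since
$w_i\le1$, it follows in that case that
$$
\sum_{i_1,\dots,i_d\in I\ \text{distinct}}w_{i_1}\cdots w_{i_d}
\ge(\Delta/2-d)^d\ge(\Delta/4)^d .
$$
The expectation of the left hand side is at most
$C_d\varepsilon^{d/2}\Delta^d$. Thus
$\PP(S\le\varepsilon\Delta)\le C_d\varepsilon^{d/2}$ for all $\varepsilon>0$.
Insert this in $\E e^{-S/2}=\frac12\int_0^\infty e^{-s/2}\PP(S\le s)\,ds$.
\end{proof}

Let $\ell_i$ be half the length of the chord of $K$ through $Z$ in the $i$-th
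coordinate direction. It is a function of $(Z_l)_{l\ne i}$, and given these
coordinates $Z_i$ is uniform on $[-\ell_i,\ell_i]$. In particular,
\begin{equation}\label{eq:ell}
\E\ell_i^2=3,\qquad\E\ell_i^s=(s+1)\E|Z_i|^s\le C_s,\quad s>0,
\end{equation}
by \eqref{eq:lc}. Let $0\le t\le1$. Replace each $Z_i$ by $\ell_i$ with
probability $t$, independently, and then multiply the coordinates by
independent random signs. We denote by $\lambda^t$ the law of the resulting
vector. Its covariance matrix is diagonal with entries at most $3$, and its
Fourier transform is
$$
\Phi(t,\xi):=\E\prod_{i=1}^n\big((1-t)\cos(\xi_iZ_i)+t\cos(\xi_i\ell_i)\big).
$$

\begin{Lem}\label{Lem:Phi}
We have $\partial_t\Phi(0,\xi)=\langle\xi,\nabla m(\xi)\rangle$ and, for every
integer $k\ge1$,
$$
|\partial_t^k\Phi(t,\xi)|\le C_k\min\{1,|\xi|^2\},
\quad0\le t\le1/2,\ \xi\in\Rn .
$$
\end{Lem}

\begin{proof}
Put $\delta_i:=\cos(\xi_i\ell_i)-\cos(\xi_iZ_i)$. By unconditionality,
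$m(\xi)=\E\prod_l\cos(\xi_lZ_l)$. Integration in $Z_i$ replaces the $i$-th
factor by $\sin(\xi_i\ell_i)/(\xi_i\ell_i)$. Since
$s\frac d{ds}\frac{\sin s}s=\cos s-\frac{\sin s}s$, we get
$$
\xi_i\,\partial_im(\xi)=\E\Big[\delta_i\prod_{l\ne i}\cos(\xi_lZ_l)\Big].
$$
Summing in $i$ gives the first assertion.

For $0\le t\le1/2$, the $l$-th factor in $\Phi$ has modulus at most
$$
1-\tfrac12\big(1-|\cos(\xi_lZ_l)|\big)\le1-\tfrac14\sin^2(\xi_lZ_l)
\le e^{-\sin^2(\xi_lZ_l)/4}.
$$
This factor is affine in $t$ with slope $\delta_l$. Differentiating $k$ times
replaces $k$ distinct factors by their slopes, so
$$
|\partial_t^k\Phi(t,\xi)|
\le e^{k/4}\,\E\Big[\Big(\sum_i|\delta_i|\Big)^ke^{-S/4}\Big].
$$
As $|Z_i|\le\ell_i$, we have
$|\delta_i|\le\min\{2,\xi_i^2\ell_i^2/2\}\le(2+\ell_i^2)w_i$. By
\eqref{eq:ell} and the inequalities of Cauchy-Schwarz and Minkowski,
$$
|\partial_t^k\Phi(t,\xi)|\le C_k\Delta^k\big(\E e^{-S/2}\big)^{1/2}.
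$$
If $\Delta\ge16k$, this is at most $C_k$ by Lemma \ref{Lem:small} with $d=4k$.
If $\Delta<16k$, it is at most $C_k\Delta$. In both cases it is at most
$C_k\min\{1,\Delta\}$, and $\Delta\le|\xi|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:approx}]
Choose $c_0,\dots,c_N$ such that $P'(0)=\sum_{i=0}^Nc_iP(i)$ for all
polynomials $P$ of degree at most $N$. Taylor's formula and Lemma
\ref{Lem:Phi} give
\begin{equation}\label{eq:fd}
\Big|\frac1h\sum_{i=0}^Nc_i\Phi(ih,\xi)-\langle\xi,\nabla m(\xi)\rangle\Big|
\le C_Nh^N\min\{1,|\xi|^2\}.
\end{equation}
Define
$$
\omega^r:=\mu+\frac1h\sum_{i=0}^Nc_i\int_1^r(\lambda^{ih})_s\frac{ds}s,
\qquad
\nu:=\frac1{N+2}\Big(\mu+\sum_{i=0}^N\int_1^2(\lambda^{ih})_s\,ds\Big).
$$
Then $\nu$ is admissible and $(i)$ holds. Since
$m(r\xi)=m(\xi)+\int_1^r\langle s\xi,\nabla m(s\xi)\rangle\,ds/s$, property
$(ii)$ follows from \eqref{eq:fd}.
\end{proof}

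\subsection{Estimates over all dyadic scales}\label{Sec:scales}

We fix an integer $k_0\ge1$ and consider the scales $2^k$, $|k|\le k_0$. No
constant will depend on $k_0$.

\begin{Lem}\label{Lem:lac}
Let $\nu$ be admissible and let $j\ge1$ be an integer. There are probability
measures $\pi_{j,k}$, $|k|\le k_0$, with
\begin{equation}\label{eq:pi}
0\le\widehat{\pi_{j,k}}(\xi)\le e^{-|2^{k-j}\xi|^2/2},\qquad
1-\widehat{\pi_{j,k}}(\xi)\le C|2^{k-j}\xi|^2,
\end{equation}
such that, whenever $Y$ has the Hardy-Littlewood property and $1<q<\infty$,
$$
\Big\|\max_{|k|\le k_0}\nu_{2^k}*\pi_{j,k}*|f|\Big\|_{L^q(\Rn,Y)}
\le4j\,D_q(Y)^2\,\|f\|_{L^q(\Rn,Y)}.
$$
\end{Lem}

\begin{proof}
Let $H,H'$ be independent with law $(\delta_0+\nu)/2$, and let $\rho$ be the
law of $H-H'$. Then $\rho$ is symmetric, $\rho\ge\nu/4$,
$0\le\widehat\rho\le1$ and $1-\widehat\rho(\xi)\le6|\xi|^2$. Let $\pi_{j,k}$
be the convolution of the centered Gaussian of covariance $4^{k-j}I$ with all
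the measures $\rho_{2^{k-ij}}$ for which $i\ge1$ and $k-ij\ge-k_0$. Summing a
geometric series gives \eqref{eq:pi}.

Let $k_1<\dots<k_s$ be the integers of $[-k_0,k_0]$ in one residue class
modulo $j$, and let $F:=W_*|f|$. Then
$$
\nu_{2^{k_l}}*\pi_{j,k_l}*|f|\le4\,\rho_{2^{k_l}}*\dots*\rho_{2^{k_1}}*F .
$$
Apply Lemma \ref{Lem:res} with $h_l$ distributed as $2^{k_l}H$ and with
$g(x,\tau)=F(x)$. The right hand side above equals
$4\int_TR_lg(x,\tau)\,d\tau$. Hence its maximum over $l$ has norm at most
$4D_q(Y)\|F\|_{L^q(\Rn,Y)}$. Now use \eqref{eq:heat} and add the $j$ residue
classes.
\end{proof}

The second estimate is the classical $L^2$ argument of \cite{Bo2} and
\cite{Ca}.

\begin{Lem}\label{Lem:L2}
Let $U_{k,r}$, $|k|\le k_0$, $1\le r\le2$, be Fourier multiplier operators
whose symbols $e_k(r,\xi)$ are $C^1$ in $r$. Suppose that, for all $l\in\Z$,
$|e_k|\le\alpha_l$ and $|\partial_re_k|\le\beta_l$ when
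$2^l\le|2^k\xi|<2^{l+1}$. Then, for every finite set $J$ of pairs $(k,r)$,
$$
\Big\|\max_{(k,r)\in J}|U_{k,r}f|\Big\|_{L^2(\Rn)}
\le\sum_{l\in\Z}(\alpha_l^2+2\alpha_l\beta_l)^{1/2}\,\|f\|_{L^2(\Rn)}.
$$
\end{Lem}

\begin{proof}
Let $f_i$ be the part of $f$ with frequencies $2^i\le|\xi|<2^{i+1}$. The
inequality
$\sup_{[1,2]}|\varphi|^2\le|\varphi(1)|^2+2\int_1^2|\varphi||\varphi'|$ and
Plancherel's theorem give
$$
\big\|\sup_r|U_{k,r}f_{l-k}|\big\|_2^2
\le(\alpha_l^2+2\alpha_l\beta_l)\|f_{l-k}\|_2^2 .
$$
Sum in $k$, take square roots, and then sum in $l$.
\end{proof}

\subsection{Proof of Theorem \ref{Th2}}\label{Sec:end}

We use the following theorem of Rubio de Francia
(\cite[Corollary, p.~216]{RdF}; see also \cite{DK}). If $X$ is a UMD Banach
function space on $\Omega$, there are a UMD Banach function space $Y$ on
$\Omega$ and $0<\theta<1$ such that $X=[Y,L^2(\Omega)]_\theta$, with
equivalent norms. Here the spaces are complexified. By reiteration $\theta$
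can be taken as small as we wish. So we may assume that
$1/p=(1-\theta)/q+\theta/2$ with $1<q<\infty$, and then
\begin{equation}\label{eq:int}
L^p(\Rn,X)=[L^q(\Rn,Y),L^2(\Rn\times\Omega)]_\theta ,
\end{equation}
with constants independent of $n$. Fix an integer $N>2/\theta$. From now on
constants may depend on $p$ and $X$.

\begin{proof}[Proof of $(a)$]
For $j\ge1$, let $\omega^r$ and $\nu$ be given by Proposition
\ref{Prop:approx} with $h=2^{-j/N}/(2N)$, and let $\pi_{j,k}$ be given by
Lemma \ref{Lem:lac} for this $\nu$. Put
$$
T^j_{k,r}f:=(\omega^r)_{2^k}*\pi_{j,k}*f .
$$
Let $J$ be a finite set of pairs $(k,r)$ with $|k|\le k_0$ and $1\le r\le2$.
All maxima below are taken over $J$. By Proposition \ref{Prop:approx} $(i)$
and Lemma \ref{Lem:lac},
\begin{equation}\label{eq:Y}
\big\|\max|T^j_{k,r}f|\big\|_{L^q(\Rn,Y)}\le Cj2^{j/N}\|f\|_{L^q(\Rn,Y)} .
\end{equation}
For the same reasons, \eqref{eq:Y} also holds in $L^p(\Rn,X)$.

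Write $\zeta:=2^k\xi$. The symbol of $f\mapsto\mu_{2^kr}*f-T^j_{k,r}f$ is
$$
m(r\zeta)\big(1-\widehat{\pi_{j,k}}(\xi)\big)
+\big(m(r\zeta)-\widehat{\omega^r}(\zeta)\big)\widehat{\pi_{j,k}}(\xi).
$$
We apply Lemma \ref{Lem:L2} to each term. For the first one, \eqref{eq:Bou}
and \eqref{eq:pi} allow us to take
$$
\beta_l=C\min\{1,4^{l-j}\},\qquad\alpha_l=\min\{1,2^{-l}\}\beta_l ,
$$
and the sum in that lemma is at most $C2^{-j/2}$. For the second one,
Proposition \ref{Prop:approx} $(ii)$ and \eqref{eq:pi} allow us to take
$$
\alpha_l=\beta_l=C2^{-j}\min\{1,4^l\}\exp(-4^{l-j}/2),
$$
and the sum is at most $Cj2^{-j}$. After integrating over $\Omega$ we obtain
\begin{equation}\label{eq:H}
\big\|\max|\mu_{2^kr}*f-T^j_{k,r}f|\big\|_{L^2(\Rn\times\Omega)}
\le C2^{-j/2}\|f\|_{L^2(\Rn\times\Omega)} .
\end{equation}

Linearize the maximum by a measurable choice of $(k,r)\in J$ depending on
$(x,w)$. Then \eqref{eq:int}, \eqref{eq:Y} and \eqref{eq:H} yield
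$$
\big\|\max|T^{j+1}_{k,r}f-T^j_{k,r}f|\big\|_{L^p(\Rn,X)}
\le C(j2^{j/N})^{1-\theta}2^{-j\theta/2}\|f\|_{L^p(\Rn,X)} .
$$
These bounds are summable in $j$, because $1/N<\theta/2$. If
$f\in L^p(\Rn,X)\cap L^2(\Rn\times\Omega)$, then by \eqref{eq:H}
$$
\mu_{2^kr}*f=T^1_{k,r}f+\sum_{j\ge1}\big(T^{j+1}_{k,r}f-T^j_{k,r}f\big)
\quad\text{a.e.}
$$
The first term is controlled by \eqref{eq:Y} in $L^p(\Rn,X)$. Therefore
$$
\big\|\max|\mu_{2^kr}*f|\big\|_{L^p(\Rn,X)}\le C\|f\|_{L^p(\Rn,X)},
$$
with $C$ independent of $J$, $k_0$, $K$ and $n$. Every nonnegative
$f\in L^p(\Rn,X)$ is an increasing limit of functions in that intersection,
and the supremum defining $M_Kf$ may be restricted to rational radii. So
$(a)$ follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of $(b)$]
Let $K$ be any isotropic symmetric convex body. Repeat the argument with
$r=1$ only, taking $\omega^1=\nu=\mu$. Lemma \ref{Lem:lac} gives
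\eqref{eq:Y}, and the second term of the symbol vanishes, so \eqref{eq:H}
follows from \eqref{eq:Bou} and \eqref{eq:pi}. Unconditionality entered only
through Proposition \ref{Prop:approx}, which is no longer needed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo1} J. Bourgain, \emph{Extension of a result of Benedek, Calder\'on
and Panzone}, Ark. Mat. 22 (1984), 91--95.

\bibitem{Bo2} J. Bourgain, \emph{On high dimensional maximal functions
associated to convex bodies}, Amer. J. Math. 108 (1986), 1467--1476.

\bibitem{Bo3} J. Bourgain, \emph{On the $L^p$-bounds for maximal functions
associated to convex bodies in $\Rn$}, Israel J. Math. 54 (1986), 257--265.

\bibitem{Bo4} J. Bourgain, \emph{On the Hardy-Littlewood maximal function for
the cube}, Israel J. Math. 203 (2014), 275--293.

\bibitem{Ca} A. Carbery, \emph{An almost-orthogonality principle with
applications to maximal functions associated to convex bodies}, Bull. Amer.
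Math. Soc. 14 (1986), 269--273.

\bibitem{DKK} L. Deleaval, M. Kemppainen and C. Kriegler, \emph{H\"ormander
functional calculus on UMD lattice valued $L^p$ spaces under generalised
Gaussian estimates}, arXiv:1806.03128.

\bibitem{DK} L. Deleaval and C. Kriegler, \emph{Dimension free bounds for the
vector-valued Hardy-Littlewood maximal operator}, Rev. Mat. Iberoam. 35
(2019), 101--123.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities},
Amer. J. Math. 93 (1971), 107--115.

\bibitem{GG} P. Ganguly and A. Ghosh, \emph{Dimension free estimates for the
vector-valued Hardy-Littlewood maximal function on the Heisenberg group},
arXiv:2503.15291.

\bibitem{GMT} J. Garc\'ia-Cuerva, R. Mac\'ias and J. L. Torrea, \emph{The
Hardy-Littlewood property of Banach lattices}, Israel J. Math. 83 (1993),
177--201.

\bibitem{HHL} D. He, G. Hong and W. Liu, \emph{Dimension-free estimates for
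the vector-valued variational operators}, arXiv:1807.10145.

\bibitem{LN} E. Lorist and Z. Nieraeth, \emph{Sparse domination implies
vector-valued sparse domination}, arXiv:2003.02233.

\bibitem{Mu} D. M\"uller, \emph{A geometric bound for maximal functions
associated to convex bodies}, Pacific J. Math. 142 (1990), 297--312.

\bibitem{Pi} G. Pisier, \emph{Holomorphic semi-groups and the geometry of
Banach spaces}, Ann. of Math. 115 (1982), 375--392.

\bibitem{Ro} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general
positive operators}, Bull. Amer. Math. Soc. 68 (1962), 95--102.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Martingale and integral
transforms of Banach space valued functions}, in Probability and Banach
spaces (Zaragoza, 1985), Lecture Notes in Math. 1221, Springer, 1986,
195--222.

\bibitem{St} E. M. Stein, \emph{The development of square functions in the
work of A. Zygmund}, Bull. Amer. Math. Soc. 7 (1982), 359--376.

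\bibitem{SS} E. M. Stein and J.-O. Str\"omberg, \emph{Behavior of maximal
functions in $\Rn$ for large $n$}, Ark. Mat. 21 (1983), 259--269.

\bibitem{Un} \emph{Dimension-free bounds for Hardy-Littlewood maximal
functions over unconditional convex bodies}, preprint (2026),
arXiv:2612.25621.

\end{thebibliography}

\end{document}
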